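\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{definition}
\newtheorem{remi}[thmi]{Remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sep}{\mathbf{Sep}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dist}{\textup{\textsf{d}}}

\begin{document}
\title{Quantifying separability by twisting a permutation action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Hagen and Patel on effective separability in right-angled Artin groups: if $Z$ is a compact connected cube complex with a local isometry to a Salvetti complex, and $g\notin\pi_1Z$, then $Z$ embeds in a cover of degree at most $|Z^{(0)}|(|g|+1)$ in which the based lift of $g$ is not closed. The cover comes from an explicit action on a finite set, in which one generator is twisted by an involution. We also recover the resulting bounds for special groups and virtually special hyperbolic groups.
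\end{abstract}

\maketitle

\section*{Introduction}
One way to certify that an element $g$ of a group $G$ lies outside a subgroup $Q$ is to exhibit an action of $G$ on a finite set, with a point that $Q$ fixes and $g$ moves. The subgroup $Q$ is \emph{separable} if every $g\in G-Q$ has such a certificate. When $G$ is finitely presented and $Q$ is finitely generated, this makes membership in $Q$ decidable. To \emph{quantify} separability is to bound the size of the set in terms of $Q$ and $g$.

In topology, separability is used to lift immersions to embeddings in finite covers~\cite{Scott}, most famously in the solution of the Virtual Haken conjecture~\cite{Agol}. That application rests on the separability of cubically convex-cocompact subgroups of right-angled Artin groups (RAAGs)~\cite{Haglund,HW}, which Hagen and Patel quantified in~\cite{HP}. The purpose of this note is to give a simple proof of their main theorem, in the following slightly stronger form. Here $S_\Gamma$ is the Salvetti complex of the RAAG $A_\Gamma$, and $|g|$ is length in the standard generators.

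\begin{thmi}\label{thmi:main}
Let $\Gamma$ be a simplicial graph, let $(Z,x)\to S_\Gamma$ be a based local isometry from a compact connected cube complex, and let $g\in A_\Gamma-\pi_1Z$. Let $d\leq|g|$ be the combinatorial distance in $\widetilde S_\Gamma$ from $g\tilde x$ to the based lift $\widetilde Z$ of the universal cover of $Z$. Then there is a connected cube complex $Y$ with the following properties:
\begin{enumerate}
\item $Z$ is a subcomplex of $Y$;
\item $Z\to S_\Gamma$ extends to a covering map, hence a local isometry, $Y\to S_\Gamma$;
\item the lift at $x$ of each based loop representing $g$ has distinct endpoints;
\item $|Y^{(0)}|\leq|Z^{(0)}|(d+1)\leq|Z^{(0)}|(|g|+1)$.
\end{enumerate}
\end{thmi}

\noindent As in~\cite{HP}, one obtains bounds on the separability growth $\Sep$, whose definition is recalled in Section~\ref{sec:background}.

\begin{cori}\label{cori:special}
Let $X$ be a compact special cube complex and let $\mathcal S$ be a finite generating set of $G=\pi_1X$. There is a constant $M$ such that
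$$\Sep_{G,\mathcal S}(Q,n)\leq MRn$$
whenever $n\geq1$ and $Q\leq G$ is represented by a based local isometry $Z\to X$, with $Z$ compact and connected and $|Z^{(0)}|\leq R$. If every vertex of the convex hull of $Q\tilde x$ is within distance $K$ of $Q\tilde x$, one can take $R=\gr_{\widetilde X}(K)$.
\end{cori}

\begin{cori}\label{cori:hyperbolic}
Let $G$ be a hyperbolic group, with finite generating set $\mathcal S$, that has a compact special subgroup of index $J$. There is a constant $M$ such that
$$\Sep_{G,\mathcal S}(Q,n)\leq M\,\gr_G(MK)^{J!}\,n^{J!}$$
for all $K,n\geq1$ and all $K$-quasiconvex subgroups $Q\leq G$.
\end{cori}

For free groups, Theorem~\ref{thmi:main} goes back to Hall~\cite{Hall} and Stallings~\cite{Stallings}. The case where $Z$ is a point is due to Bou-Rabee, Hagen and Patel~\cite{BHP}. Since~\cite{HP}, the qualitative separability statement has been reproved by Dani--Levcovitz~\cite{DL} and Genevois~\cite{Genevois} for right-angled Coxeter groups, and by Shepherd~\cite{Shepherd} for virtually special groups. Kharlampovich--Vdovina~\cite{KV} used linear representations to bound the order of a separating finite quotient by a polynomial in $|g|$, whose degree depends on the subgroup. The only earlier proof of the bound $|Z^{(0)}|(|g|+1)$ that we know of is the original one.

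That proof takes the convex hull of $g\tilde x$ and a fundamental domain for $\widetilde Z$, sorts its hyperplanes into four families, constructs compatible quotients of the associated product regions, glues these together, and fills in missing cubes. The proof below needs no hyperplanes, CAT(0) geometry or normal forms. We let $A_\Gamma$ act on the vertices of $Z$ and on those of a labelled path with at most $|g|$ vertices. We place the product of these two actions next to the first, and join them by composing one generator with an involution. Apart from covering space theory, the only input is Lemma~\ref{lem:completion}, which we prove in full.

\begin{remi}[Sources of the ideas]
Lemma~\ref{lem:completion} is the canonical completion of Haglund--Wise~\cite{HW}, phrased in terms of permutations; see also~\cite[Section~2]{BHP}. It is an input to~\cite{HP} as well. The letters $a_1,\dots,a_k$ in our proof correspond to the chains of disjoint hyperplanes used in~\cite{BHP,HP}. Multiplying the image of a stable letter by an element that centralizes the image of the edge group is the familiar operation of \emph{bending}~\cite{JM}, and linear representations are altered on stable letters for the purpose of separability in~\cite{KV}. Our contribution is the observation that a single bending of a permutation action replaces the geometric construction in~\cite{HP}.
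\end{remi}

Section~\ref{sec:background} fixes notation and treats canonical completion. Section~\ref{sec:consequences} derives the corollaries. Theorem~\ref{thmi:main} is proved in Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:consequences}.

\section{Background}\label{sec:background}

\subsection{Separability growth}
Let $G$ be a group with a finite generating set $\mathcal S$, and let $Q\leq G$. Following~\cite{HP}, we write $\Sep_{G,\mathcal S}(Q,n)$ for the least $m$ such that each $g\in G-Q$ with $\|g\|_{\mathcal S}\leq n$ lies outside some subgroup that contains $Q$ and has index at most $m$. We write $\gr_G(r)$ for the number of elements of length at most $r$. Similarly, $\gr_{\widetilde X}(r)$ counts the vertices of a universal cover $\widetilde X$ within distance $r$ of its basepoint $\tilde x$. Distances in cube complexes are measured in the $1$-skeleton.

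\subsection{Salvetti complexes and local isometries}
The group $A_\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. A \emph{letter} is a generator or the inverse of one. For letters $a,b$, we write $a\perp b$ if the underlying vertices are adjacent; in particular, $a\not\perp a^{\pm1}$. The \emph{Salvetti complex} $S_\Gamma$ has one vertex, a loop for each generator, and an $n$-cube for each $n$-clique, attached so as to form a torus. Its fundamental group is $A_\Gamma$.

A combinatorial map of cube complexes is a \emph{local isometry} if it embeds each vertex link as a full subcomplex of the link of the image. A cube complex $X$ is \emph{special} if it has a local isometry to some $S_\Gamma$. Such a map embeds $\pi_1X$ in $A_\Gamma$ and $\widetilde X$ in $\widetilde S_\Gamma$~\cite{HW}. If $X$ is also compact, we call $\pi_1X$ \emph{compact special}.

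A local isometry $Z\to S_\Gamma$ labels each oriented edge of $Z$ by a letter, the reverse of an $a$-edge being an $a^{-1}$-edge. At most one $a$-edge starts, and at most one ends, at each vertex. For a vertex $v$ and a word $w$, let $vw$ denote the endpoint of the path from $v$ labelled $w$, if there is such a path. Fullness of links gives the following rule for completing squares:
\begin{equation}\label{eq:square}
\text{if $a\perp b$ and both $va$ and $vb$ exist, then $vab$ and $vba$ exist and are equal.}\tag{$\square$}
\end{equation}

\subsection{Canonical completion}
Actions on finite sets are written on the right.

\begin{lem}\label{lem:completion}
Let $Z\to S_\Gamma$ be a local isometry with $Z$ compact. There is an action $(v,h)\mapsto v\cdot h$ of $A_\Gamma$ on $Z^{(0)}$ such that, for each letter $a$:
\begin{enumerate}[\upshape(i)]
\item $v\cdot a=va$ whenever $va$ exists;
\item $v\cdot a=v$ whenever $v$ lies on no $a$-edge;
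\item the set of vertices at which no $a$-edge ends is invariant under every letter $b\perp a$.
\end{enumerate}
\end{lem}

\begin{proof}
The $a$-edges form a directed graph $Z_a$ on the finite set $Z^{(0)}$. Its components are directed cycles and directed paths, possibly of length $0$. Let $\bar a$ be the permutation that moves each vertex one step forward, sending the last vertex of each path to the first. It has properties (i) and (ii), and $\overline{a^{-1}}=\bar a^{-1}$.

Let $b\perp a$ and consider an $a$-edge from $v$ to $v'$. Applying~\eqref{eq:square} repeatedly, from either end of this edge, shows for each $j\in\mathbb Z$ that $vb^j$ exists if and only if $v'b^j$ does, and that there is then an $a$-edge from $vb^j$ to $v'b^j$. Now $\bar b$ sends $v$ to $vb^j$, where $j=1$ if $vb$ exists, and otherwise $j$ is the least integer for which $vb^j$ exists. The same $j$ therefore serves for $v'$. So $\bar b$, and likewise $\bar b^{-1}$, takes $a$-edges to $a$-edges. Thus $\bar b$ is an automorphism of $Z_a$, which gives (iii). Since $\bar a$ was defined from the directed graph $Z_a$ alone, $\bar b$ commutes with $\bar a$. Hence $a\mapsto\bar a$ defines an action.
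\end{proof}

\section{Consequences of Theorem~\ref{thmi:main}}\label{sec:consequences}
The deductions in this section follow those in~\cite[Section~2]{HP}; the second is shortened by having $d$ in place of $|g|$. Both use Theorem~\ref{thmi:main} in the same way. Given based local isometries $Z\to X\to S_\Gamma$ and $g\in\pi_1X-\pi_1Z$, the subgroup $\pi_1Y\cap\pi_1X$ contains $\pi_1Z$, omits $g$, and has index at most $|Y^{(0)}|$ in $\pi_1X$.

\begin{proof}[Proof of Corollary~\ref{cori:special}]
Fix a local isometry $X\to S_\Gamma$ and let $M=1+\max_{s\in\mathcal S}|s|$. If $\|g\|_{\mathcal S}\leq n$, then $|g|+1\leq Mn$, which proves the first assertion. For the second, let $Z$ be the quotient by $Q$ of the convex hull of $Q\tilde x$. Each vertex of $Z$ has a lift within distance $K$ of $\tilde x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cori:hyperbolic}]
The normal core $N$ of the given subgroup has index $m\leq J!$ in $G$, and $N=\pi_1X$ with $X$ compact and special. Fix a transversal $T\ni1$ for $N$, and define an $N$-equivariant quasi-isometry $f:G\to\widetilde X^{(1)}$ by $f(ht)=h\tilde x$ for $h\in N$ and $t\in T$. Implied constants below are independent of $Q$, $K$ and $n$.

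Let $Q_0=Q\cap N$. The set $f(Q)\subseteq N\tilde x$ contains $\tilde x$ and is a union of at most $m$ orbits of $Q_0$. In a hyperbolic space, quasigeodesics with given constants are uniformly Hausdorff-close to geodesics with the same endpoints~\cite[Theorem~III.H.1.7]{BH}. Hence $f(Q)$ is $O(K)$-quasiconvex. Let $\widetilde Z$ be its convex hull and let $Z=Q_0\backslash\widetilde Z$. Then $Z\to X$ is a based local isometry representing $Q_0$, and Lemma~\ref{lem:hull} below gives
$$|Z^{(0)}|\leq m\,\gr_{\widetilde X}(O(K))=O\big(\gr_G(O(K))\big).$$

Let $g\in G-Q$ have length at most $n$. If $g\notin QN$, then the subgroup $QN$ separates $g$ from $Q$ and has index at most $m$. Otherwise $g=qh$ with $q\in Q$ and $h\in N-Q_0$. Since $h=q^{-1}g$ is within distance $n$ of $Q$, the vertex $h\tilde x$ is within distance $O(n)$ of $\widetilde Z$. Theorem~\ref{thmi:main} gives a subgroup $H\leq N$ of index $O(n|Z^{(0)}|)$ that contains $Q_0$ and omits $h$.

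Let $H'$ be the intersection of the $Q$-conjugates of $H$, of which there are at most $m$. Then $H'$ contains $Q_0$ and is normalized by $Q$, so $QH'$ is a subgroup and $QH'\cap N=H'$. Thus $QH'$ contains $Q$ and omits $h$, hence omits $g$. Its index is at most $m[N:H]^m$, which gives the stated bound.
\end{proof}

The next lemma is an explicit form of~\cite[Theorem~2.28]{Haglund}.

\begin{lem}\label{lem:hull}
Let $E$ be a $K$-quasiconvex set of vertices in a CAT(0) cube complex of dimension $D$. Then each vertex $y$ of the convex hull of $E$ satisfies $\dist(y,E)\leq DK$.
\end{lem}

\begin{proof}
Let $e\in E$ be closest to $y$, and suppose $r=\dist(e,y)>0$. Order by inclusion the $r$ halfspaces that contain $y$ but not $e$. Incomparable ones have crossing hyperplanes, so antichains have size at most $D$. By Dilworth's theorem there is a chain of size at least $r/D$. Since $y$ lies in the hull, the smallest member of the chain contains some $e'\in E$. The median $\mu$ of $e,e',y$ then lies in every member, so $\dist(\mu,e)\geq r/D$. As $\mu$ lies on a geodesic from $y$ to $e$, we have $\dist(\mu,e)=\dist(\mu,E)$. As it lies on a geodesic from $e$ to $e'$, this is at most $K$.
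\end{proof}

\section{Proof of Theorem~\ref{thmi:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thmi:main}]
Let $V=Z^{(0)}$. It suffices to find an action $\star$ of $A_\Gamma$ on a set $\Omega\supseteq V$, with $|\Omega|\leq|V|(d+1)$, such that:
\begin{enumerate}[(a)]
\item $v\star s=vs$ for each $v\in V$ and each letter $s$ for which $vs$ exists;
\item $x\star g\neq x$.
\end{enumerate}
Indeed, let $Y\to S_\Gamma$ be the cover corresponding to the stabilizer of $x$, so that $Y^{(0)}$ is the orbit of $x$. Then (3) and (4) hold. By (a), the map $Z\to S_\Gamma$ lifts to $Y$, and the lift is the inclusion on vertices. A locally injective combinatorial map that is injective on vertices is an embedding, so (1) and (2) hold too.

\emph{Choosing a word for $g$:} The vertices of $\widetilde Z$ are the points $p\tilde x$, where $p$ is a word for which $xp$ exists. Represent $g$ by a word $pw$ such that $z=xp$ exists and $w$ is as short as possible. Then $w$ has length $d$. If $d=0$, then $z\neq x$ because $g\notin\pi_1Z$, and the action on $V$ from Lemma~\ref{lem:completion} satisfies (a) and (b). Assume that $d\geq1$. Reading from left to right, write
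$$w=a_1u_1\,a_2u_2\cdots a_ku_k,\qquad 1\leq k\leq d,$$
where $a_i$ is a letter and $u_i$ is the longest, possibly empty, run of letters $b\perp a_i$ that follows it. Then $a_{i+1}\not\perp a_i$ by construction. Minimality of $w$ shows that $za_1$ does not exist. It also shows that $a_{i+1}\neq a_i^{-1}$, since $a_iu_ia_i^{-1}=u_i$ in $A_\Gamma$.

\emph{The product action:} Let $L$ be the path with vertices $1,\dots,k$ and an $a_{i+1}$-edge from $i$ to $i+1$ for each $i<k$. Since $a_{i+1}\neq a_i^{-1}$ and $a_{i+1}\not\perp a_i$, the labelling defines a local isometry $L\to S_\Gamma$. No edge at $i$ is labelled by a letter $b\perp a_i$. Hence Lemma~\ref{lem:completion} gives an action on $\{1,\dots,k\}$ with
\begin{equation}\label{eq:levels}
i\cdot a_{i+1}=i+1\quad\text{for }i<k,\qquad\qquad i\cdot b=i\quad\text{for }b\perp a_i.\tag{$*$}
\end{equation}
The lemma also gives an action on $V$. Using the diagonal action on the product, we obtain an action, still written with a dot, on the set
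$$\Omega=V\sqcup\big(V\times\{1,\dots,k\}\big)$$
of size $|V|(k+1)\leq|V|(d+1)$. We call $V\times\{i\}$ \emph{level $i$}.

\emph{The twist:} Put $a=a_1$, and let $C\subseteq V$ be the set of vertices at which no $a$-edge of $Z$ ends. Let $\tau$ be the involution of $\Omega$ that exchanges $c$ and $(c,1)$ for each $c\in C$, and fixes all other points. Define
$$\omega\star a=\tau(\omega\cdot a),\qquad\omega\star a^{-1}=\tau(\omega)\cdot a^{-1},\qquad\omega\star s=\omega\cdot s\quad\text{for letters }s\neq a^{\pm1}.$$
Each letter $b\perp a$ preserves $C$, by Lemma~\ref{lem:completion}(iii), and fixes $1$, by~\eqref{eq:levels}. So $b$ commutes with $\tau$, and hence with the new permutation assigned to $a$. Relations not involving $a$ are unaffected, so $\star$ is an action of $A_\Gamma$. If $va$ exists, then $va\notin C$, so $v\star a=va$ and $(va)\star a^{-1}=v$. The other letters act as before, so (a) holds.

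\emph{Following $g$:} By (a), we have $x\star p=z$. Moreover $z\cdot a\in C$: otherwise $z\cdot a=va=v\cdot a$ for some $v$, forcing $v=z$, although $za$ does not exist. Therefore $z\star a_1=(z\cdot a,1)$ lies in level $1$.

Since $\tau$ is the identity on all levels above the first, the rules~\eqref{eq:levels} remain true for levels under $\star$. Indeed, $\tau$ could interfere with the first rule only if $i=1$ and $a_2=a^{-1}$, and with the second only if $i=1$ and $b=a^{\pm1}$; neither case occurs. Thus $u_i$ preserves level $i$, and $a_{i+1}$ carries level $i$ to level $i+1$. It follows that $x\star g=z\star w$ lies in level $k$. Since $x\in V$, this proves (b).
\end{proof}

\begin{rem}[Smaller levels]
Let $C_0\subseteq C$ be the orbit of $z\cdot a$ under the subgroup generated by the letters $b\perp a$. Letting all other letters act trivially gives an action of $A_\Gamma$ on $C_0$. The proof is unchanged if we use the levels $C_0\times\{i\}$ in place of $V\times\{i\}$, and define $\tau$ using $C_0$ in place of $C$. This gives $|Y^{(0)}|\leq|Z^{(0)}|+k|C_0|$. When $A_\Gamma$ is free, $C_0$ is a single point, and we recover the bound $|Z^{(0)}|+|g|$ given by the Hall--Stallings argument.
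\end{rem}

\end{document}
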